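# One-step multiqubit Toffoli gate for neutral atoms with optimal square-root scaling of the Rydberg decay error

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the standard Rydberg implementations of the Toffoli gate, the decay error grows linearly with the number $n$ of control atoms. Here we extend the one-step gate based on unconventional Rydberg pumping from $n\le3$ to arbitrary $n$ by strongly dressing the target atom. The dressed target admits at most one resonant control excitation, whatever the repulsive interactions among the controls. Let $U$ be the control–target interaction. We prove that, at fixed worst-case accuracy, the total time spent in Rydberg states is $O(\sqrt n/U)$ if the summed interaction of each control with the others is $O(U)$, and $O(n^{2/3}/U)$ without this restriction. We also prove that every measurement-free protocol has an error of at least $\min\{1/50,\gamma\sqrt n/(4B)\}$, where $\gamma$ is the decay rate and $B$ bounds the total interaction of one control. The square-root scaling is therefore optimal.

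## I. Introduction

The long-range interaction between Rydberg atoms lets one atom affect many others at once, which makes neutral atoms a natural platform for multiqubit gates [1,2]. Toffoli gates with $n$ controls have been designed using sequential or simultaneous blockade [3], asymmetric interactions [4,5], dark states [6,7], and adiabatic sweeps on star graphs [8]. These schemes either excite all active controls or keep one of them excited during a number of pulses proportional to $n$. Their decay error is thus linear in $n$ at fixed interaction strength [3,6,8], as is that of a circuit of two-qubit gates. Fully blockaded gates [9,10] contain only one excitation, but every pair must interact strongly, and the level shift caused by finite blockade grows with $n$. We know of no protocol with a proven sublinear error at finite interaction. The lower bounds known to us concern two atoms [11–13].

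Unconventional Rydberg pumping (URP) [14] offers another route. Yin, Li, Wang and Shao [15] used it to obtain a one-step Toffoli gate with two or three controls in about $7~\mu$s, and left larger gates open. The obstacle is that an excited target brings all active controls into resonance. The result is a many-body spectrum that depends on their mutual interactions and can contain zero modes, which unfreeze the target. Such a mode already appears for two noninteracting controls. A recent variant avoids this problem by replacing the controls with nondecaying polar molecules [16].

In this paper, we remove the obstacle for atomic controls by adding one strong field on the target. Its dressed states make the first control excitation resonant and detune all further ones. Resonances produced by a strong drive are familiar from Ref. [17], and the resulting three-level dark state is of the type used in Refs. [6,15,16]. Our contributions are this target-mediated blockade, an error bound for the full many-body Hamiltonian at every $n$, and a matching lower bound.

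## II. Implementation of the multiqubit Toffoli gate

With the target states $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, the gate is
$$
U_{\rm T}=1-2\,|1\cdots1,-\rangle\langle1\cdots1,-| .\tag{1}
$$
Each atom has qubit states $|0\rangle,|1\rangle$ and a Rydberg state $|r\rangle$. The target has one more stable state $|a\rangle$. Let $\nu_j$ and $\nu_t$ project onto $|r\rangle$ for control $j$ and for the target, and let $N=\sum_j\nu_j$. In the rotating frame ($\hbar=1$),
$$
\begin{aligned}
H&=H_c+\Lambda\big(|a\rangle\langle r|+|r\rangle\langle a|-|a\rangle\langle a|-|r\rangle\langle r|\big)_t+w(t)Y+\sum_jU_j\nu_j\nu_t,\\
H_c&=\Delta N+\Omega(t)X+V,
\end{aligned}\tag{2}
$$
where
$$
X=\sum_j(|0\rangle_j\langle r|+{\rm H.c.}),\qquad V=\sum_{j<l}V_{jl}\nu_j\nu_l,\qquad Y=\sqrt2\,(|-\rangle_t\langle r|+{\rm H.c.}).
$$
The term $wY$ is the pair of opposite-phase target fields of Ref. [15]. The field $\Lambda$ is new, and the detuning of the controls has the opposite sign to the one used there. We require
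$$
\Delta=U,\qquad \Lambda=\tfrac23U,\qquad V_{jl}\ge0,\qquad |U_j-U|\le\delta\le U .\tag{3}
$$
The $V_{jl}$ are otherwise arbitrary and need not be known individually.

Fix $L\ge1$ and a control amplitude $\Omega_0=\theta U$. During $|t|\le L\tau$ we hold $\Omega=\Omega_0$ and apply one target pulse,
$$
w(t)=\frac1\tau\,{\rm sech}\frac t\tau,\qquad \tau=\frac{2\sqrt{10}\,L}{\pi\Omega_0}.\tag{4}
$$
Outside this window $w=0$. The control field is ramped linearly on before the window and off after it, each ramp lasting $\tau$. The gate time is $T=2(L+1)\tau$.

Controls in $|1\rangle$ and a target in $|+\rangle$ are not driven. The dynamics therefore splits into orthogonal sectors, labeled by the set $S$ of controls initially in $|0\rangle$ and by the initial target state $|\pm\rangle$. Write $k=|S|$, $\eta=\sqrt k\,\theta$, and $|{\rm vac}\rangle$ for the unexcited controls. We use units with $U=1$ until the end of Sec. III A, and take $\delta=0$ for now.

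When the target lies in ${\rm span}\{|r\rangle,|a\rangle\}$, the Hamiltonian at $\Omega=w=0$ is
$$
K_0=\begin{pmatrix}2N-\frac23&\frac23\\[2pt] \frac23&N-\frac23\end{pmatrix}+V .\tag{5}
$$
Its spectrum is as follows.

- For $N=0$, the state $|e\rangle=(|r\rangle+|a\rangle)/\sqrt2$ has energy $0$, and $|d\rangle=(|r\rangle-|a\rangle)/\sqrt2$ has energy $-4/3$.
- For $N=1$, the state $|f\rangle=(2|a\rangle-|r\rangle)/\sqrt5$ has energy $0$, and the other state has energy $5/3$.
- For $N\ge2$, comparison with the $N=1$ matrix gives $K_0\ge N-1+V$.

A second control excitation is thus detuned by at least $U$, and repulsion among the controls only increases the detuning.

The kernel of $K_0$ is spanned by $u_1=|e,{\rm vac}\rangle$ and the $k$ states $|f\rangle|r_j\rangle$. The control field couples $u_1$ to their normalized symmetric sum $u_2$. Since $\langle e|f\rangle=1/\sqrt{10}$, projection onto the resonant states gives
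$$
H_{\rm eff}=w\,|-,{\rm vac}\rangle\langle u_1|+g\,|u_1\rangle\langle u_2|+{\rm H.c.},\qquad g=\eta/\sqrt{10}.\tag{6}
$$
For $k=0$ we have $g=0$, and the pulse of area $\int w\,dt\simeq\pi$ reverses the sign of $|-\rangle$. For $k\ge1$ the system follows the dark state $g|-,{\rm vac}\rangle-w\,u_2$ and returns unchanged. Thus Eq. (6) produces the Toffoli gate. We next show that the projection is accurate when $\sqrt n\,\Omega_0$ is a small constant fraction of $U$.

## III. Error analysis

Let $\mathcal U$ be the evolution generated by Eq. (2). The light shift gives each control state $|0\rangle$ the known phase $\frac12\int(\sqrt{\Delta^2+4\Omega^2}-\Delta)\,dt$. Let $Z$ be the product of these single-qubit phase gates, which a change of frame removes. We use worst-case measures, because the identity already has average fidelity $1-O(2^{-n})$ with $U_{\rm T}$. With maxima over normalized qubit inputs, define
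$$
\varepsilon=\max_\psi\|\mathcal U\psi-ZU_{\rm T}\psi\|,\qquad T_R=\max_\psi\int\langle N+\nu_t\rangle\,dt .
$$
The interactions among the controls enter only through
$$
\zeta=\min\Big\{n,\ \max_j\sum_{l\ne j}V_{jl}/U\Big\}.
$$

**Theorem 1.** There are absolute constants $\eta_0,C>0$ such that, whenever $\sqrt n\,\theta\le\eta_0$,
$$
\varepsilon\le C\Big[e^{-L}+(1+\sqrt\zeta)\,\theta+L^2\zeta n\theta^3+\frac{\delta}{\Omega_0}\Big],\qquad T_R\le CT .\tag{7}
$$

### A. Derivation of the bound

It suffices to treat one sector. We write $\lesssim$ for an inequality up to an absolute constant. We repeatedly use Duhamel's formula: the distance between the exact state and a trial state $\psi$ grows by at most $\int\|(H-i\partial_t)\psi\|\,dt$. Note that $L/\tau\le\theta$, and that $g\tau\ge2L/\pi$ for $k\ge1$.

*1. The controls alone.* For every $\psi$,
$$
\|X\psi\|\le2\sqrt k\,\|(N+1)^{1/2}\psi\| .\tag{8}
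$$
This follows from the bounds $k\langle N\rangle$ and $k\langle N+1\rangle$ on the squared norms of the lowering and raising parts.

For $0\le\Omega\le\theta$, diagonalizing each atom gives $H_c\ge N/2-2\eta^2$. Let $G$ be the real ground state of $H_c$, with $\langle{\rm vac}|G\rangle>0$ and energy $E$. Then $-\eta^2\le E\le0$, the gap is at least $1/4$, and $\langle G|N|G\rangle\le4\eta^2$. Hence $\|G-{\rm vac}\|\lesssim\eta$.

Let $R=(H_c-E)^{-1}(1-|G\rangle\langle G|)$. Then $\|R\|\le4$. From Eq. (8) and $N\le2(H_c-E)+4\eta^2$ we obtain $\|XR\|,\|XG\|\lesssim\sqrt k$. With primes denoting $\Omega$ derivatives,
$$
G'=-RXG,\qquad R'=-R(X-E')R+|G\rangle\langle G|XR^2+R^2X|G\rangle\langle G| .
$$
It follows that $\|RG'\|\lesssim\sqrt k$ and $\|(RG')'\|\lesssim k$. On a linear ramp,
$$
(H_c-E-i\partial_t)(G+i\dot\Omega RG')=\dot\Omega^2(RG')' .
$$
The ramps therefore connect $|{\rm vac}\rangle$ and $G$, with the dynamical phase, up to an error $\lesssim(\eta+\eta^2)/\tau\lesssim\theta$.

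A superscript $0$ will denote quantities at $V=0$. We claim that
$$
0\le E-E^0\le\zeta\theta^2\eta^2,\qquad\text{and}\qquad \|G-G^0\|\lesssim\sqrt\zeta\,\theta\eta\quad\text{if }\zeta<n .\tag{9}
$$
If $\zeta<n$, the product state $G^0$ has excitation probability at most $\theta^2$ per atom, so $\langle G^0|V|G^0\rangle\le k\zeta\theta^4/2$. The variational principle and the gap give both estimates. If $\zeta=n$, minimizing over states with $N\le1$ gives $E\le-\eta^2+\eta^4$, while $E^0\ge-\eta^2$. This proves Eq. (9).

The operator $Z$ accounts exactly for the phase $-\int E^0dt$. The remaining phase is at most $\zeta n\theta^4T\lesssim L^2\zeta n\theta^3$. This settles the sectors with target $|+\rangle$. It remains to follow $|-,G\rangle$ through the target pulse under $H-E$.

*2. The case $k=0$.* Put $\beta=-\tanh(t/\tau)$ and use the trial state
$$
\beta|-\rangle-i\,{\rm sech}(t/\tau)|e\rangle+\tfrac34w\beta|d\rangle .
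$$
Its residual is $\frac34w^2\beta|-\rangle-\frac34i\,\partial_t(w\beta)|d\rangle=O(\tau^{-2})$. Hence $|-\rangle\to-|-\rangle$ with an error $\lesssim e^{-L}+L/\tau$. From now on $k\ge1$.

*3. The three-level problem.* Solve Eq. (6) for the untruncated pulse, starting from $|-,{\rm vac}\rangle$ at $t=-\infty$. Write the solution as $\beta|-,{\rm vac}\rangle+p$, with $p=c_1u_1+c_2u_2$. The real unit vector $\mathbf m=(-c_2,ic_1,\beta)$ obeys
$$
\dot{\mathbf m}=\mathbf m\times\mathbf b,\qquad \mathbf b=(w,0,g).
$$
This is a two-level Bloch equation. The Rosen–Zener formula [18] gives the transition probability $\sin^2(\frac12\int w\,dt)\,{\rm sech}^2(\pi g\tau/2)$. Thus $|\mathbf m-\hat{\mathbf z}|\to2\,{\rm sech}(\pi g\tau/2)\le4e^{-L}$ as $t\to\infty$. This distance changes at a rate of at most $w$, so
$$
|\mathbf m(\pm L\tau)-\hat{\mathbf z}|\le6e^{-L}.\tag{10}
$$

Differentiate the Bloch equation once and twice. The precession terms preserve length, so
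$$
|\dot{\mathbf m}|\le\int|\dot w|\,dt=\frac2\tau,\qquad |\ddot{\mathbf m}|\le\int\big(2|\dot{\mathbf m}||\dot w|+|\ddot w|\big)dt\le\frac{10}{\tau^2}.
$$
Since $\dot{\mathbf m}\perp\mathbf b$, we have $g|\dot{\mathbf m}|\le|\dot{\mathbf m}\times\mathbf b|\le|\ddot{\mathbf m}|+|\dot w|\le11/\tau^2$. Set $\sigma=w+|\dot{\mathbf m}|$. The first two components of the Bloch equation give $g\|p\|\le\sigma$. In summary,
$$
\eta\|p\|\lesssim\sigma\le\frac3\tau,\qquad \eta\|\dot p\|\lesssim\frac1{\tau^2},\qquad \int_{-L\tau}^{L\tau}\sigma\,dt\le12\pi .\tag{11}
$$

*4. A many-body inverse.* On the subspace where the target is in $|r\rangle$ or $|a\rangle$, the static part of $H-E$ is $K=K_0+\theta X-E$. Let $P$ project onto $\ker K_0$, and let $Q=1-P$. Let $D$ project onto the complement of $u_1,u_2$ within $\ker K_0$, and put $A=(1+|K_0|)^{1/2}$.

The operators $N,V,A,P$ commute. The spectrum of Eq. (5) gives $N+1\le2A^2$, $V\le A^2$ and $|K_0|\ge Q$. By Eq. (8), $\|\theta XA^{-1}\|\le3\eta$.

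We claim that $\tilde K=K+gD$ is invertible, with
$$
\|A\tilde K^{-1}v\|\lesssim\frac{\|Pv\|}{\eta}+\|A^{-1}Qv\|,\qquad \|(N+1)\tilde K^{-1}v\|\lesssim\frac{\|Pv\|}{\eta}+\|Qv\| .\tag{12}
$$
To see this, set $F=P\theta XP=g(|u_1\rangle\langle u_2|+{\rm H.c.})$ and $M=K_0+F+gD$. Then $|M|=gP+|K_0|$. Consider
$$
K_1=|M|^{-1/2}(\theta X-F-E)|M|^{-1/2}.
$$
Its $PP$, $PQ$ and $QQ$ blocks have norms $O(\eta^2/g)$, $O(\eta/\sqrt g)$ and $O(\eta)$. Thus $\|K_1\|\lesssim\sqrt\eta$, and for small $\eta_0$ a Neumann series gives
$$
\tilde K^{-1}=|M|^{-1/2}\big[{\rm sgn}\,M+O(\sqrt\eta)\big]|M|^{-1/2}.
$$
The operator ${\rm sgn}\,M$ has no $PQ$ block. Also, $A|M|^{-1/2}$ equals $g^{-1/2}$ on $P$ and is at most $\sqrt2$ on $Q$. These facts give the first estimate. The second follows from the first, from $N+1\le2A^2$, and from $K_0u=v-(\theta X-E+gD)u$ for $u=\tilde K^{-1}v$.

*5. The trial state.* Applying $H-E-i\partial_t$ to $\beta|-,G\rangle+p$ gives $\rho_1+|-\rangle\rho_2$, where
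$$
\rho_1=(\theta QX-E)p+w\beta q,\qquad \rho_2=w\big(\sqrt2\,\langle r|_t\,p-c_1G\big),
$$
$$
q=\sqrt2\,|r,G\rangle-u_1=|d,{\rm vac}\rangle+\sqrt2\,|r\rangle(G-{\rm vac}).
$$
Here $\|q\|\lesssim1$ and $\|Pq\|\lesssim\eta$. We cancel this residual by taking
$$
\psi=\beta|-,G\rangle+p+\xi,\qquad \xi=\xi_1-|-\rangle R\rho_2,\qquad \xi_1=-\tilde K^{-1}\rho_1 .
$$
Equations (11) and (12), applied to $\rho_1$ and $\dot\rho_1$, together with $\|R\|\le4$ yield
$$
\|(N+1)\xi_1\|\lesssim\sigma,\qquad \|\xi\|\lesssim\tau^{-1},\qquad \|\dot\xi\|\lesssim\tau^{-2}.\tag{13}
$$
The new residual is exactly
$$
(H-E-i\partial_t)\psi=-gD\xi_1+\langle G|\rho_2\rangle\,|-,G\rangle+wY\xi-i\dot\xi .\tag{14}
$$
Since $\langle G|\rho_2\rangle=w\langle Pq|p\rangle$, each of the last three terms is $O(\tau^{-2})$. They integrate to $O(L/\tau)=O(\theta)$.

*6. Leakage to nonsymmetric states.* We show that
$$
g\|D\xi_1\|\lesssim\sqrt\zeta\,\theta\sigma .\tag{15}
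$$
For $\zeta=n$ this follows from Eq. (13), and for $k=1$ we have $D=0$. Otherwise we compare with $V=0$. The vector $\xi_1^0$ is symmetric under permutations of $S$, so $D\xi_1^0=0$. Subtracting the defining equations gives
$$
\tilde K(\xi_1-\xi_1^0)=(E-E^0)(p+\xi_1^0)-\sqrt2\,w\beta|r\rangle(G-G^0)-V\xi_1^0 .
$$
By Eqs. (9), (11) and (13), the first two terms on the right have norm $\lesssim\sqrt\zeta\,\theta\sigma$. This suffices for them, since $g\|\tilde K^{-1}\|\lesssim1$. The last term lies in the range of $Q$, and permutation symmetry gives
$$
\|A^{-1}V\xi_1^0\|^2\le\langle\xi_1^0|V|\xi_1^0\rangle=\sum_{j<l\in S}V_{jl}\,\frac{\langle\xi_1^0|N(N-1)|\xi_1^0\rangle}{k(k-1)}\lesssim\frac\zeta k\,\sigma^2 .
$$
By Eq. (12) it contributes $\lesssim\eta\sqrt{\zeta/k}\,\sigma=\sqrt\zeta\,\theta\sigma$. This proves Eq. (15).

Finally, allowing $U_j\ne U$ adds to Eq. (14) a term of norm at most $\delta\|N(p+\xi_1)\|\lesssim\delta\sigma/\theta$. We integrate the residuals using Eq. (11), and add the endpoint errors from Eqs. (10) and (13) and the errors of step 1. This gives the bound on $\varepsilon$ in Eq. (7).

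*7. The Rydberg time.* Let $N_*=\sup_t\langle N\rangle$ in the exact evolution. The energy is initially zero and changes at the rate $\dot\Omega\langle X\rangle+\dot w\langle Y\rangle$. By Eq. (8), and including the jumps of $w$, we have $\langle H\rangle\le4\eta\sqrt{N_*+1}+2\sqrt2/\tau$. On the other hand, $H\ge N/2-2\eta^2-4/3-\sqrt2\,w$. Hence $N_*\lesssim1$ and $T_R\lesssim T$. ∎

### B. Spontaneous emission and scaling

Let $\mathcal N$ count all Rydberg excitations, each decaying at the rate $\gamma$. Let $\mathcal U_\gamma$ be the evolution under $H-i\gamma\mathcal N/2$. Counting every decay as a failure, the worst-case infidelity is
$$
\mathcal E=1-\min_\psi|\langle ZU_{\rm T}\psi|\,\mathcal U_\gamma\psi\rangle|^2 .\tag{16}
$$
The fidelity under the master equation is at least $1-\mathcal E$ for any branching ratios.

Let $\psi_\gamma$ and $\psi_0$ be the states with and without decay, and put $\chi=\psi_\gamma-\psi_0$. Then
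$$
\partial_t\|\chi\|^2=-\gamma\,{\rm Re}\langle\chi|\mathcal N|\psi_\gamma\rangle\le\tfrac\gamma4\langle\psi_0|\mathcal N|\psi_0\rangle ,
$$
so $\|\chi\|^2\le\gamma T_R/4$. Integrating the equality and using $\|\chi\|^2\ge0$ with the Cauchy–Schwarz inequality also gives $\int\langle\psi_\gamma|\mathcal N|\psi_\gamma\rangle dt\le T_R$. The lost norm is therefore at most $\gamma T_R$. For a unit vector $\phi$ one has $|\langle\phi|\psi_\gamma\rangle|^2\ge\|\psi_\gamma\|^2-\|\psi_\gamma-\phi\|^2$, and hence
$$
\mathcal E\le2\varepsilon^2+\tfrac32\gamma T_R .\tag{17}
$$

To reach a prescribed coherent error $\varepsilon$, choose $L=\max\{1,\ln(4C/\varepsilon)\}$, require $\delta\le\varepsilon\Omega_0/(4C)$, and take the largest $\theta$ for which $\sqrt n\,\theta\le\eta_0$ and the two middle terms of Eq. (7) each contribute at most $\varepsilon/4$. This gives
$$
T,\ T_R\ \lesssim\ \frac{L^2}{U}\left[\sqrt n+\frac{1+\sqrt\zeta}{\varepsilon}+\Big(\frac{L^2\zeta n}{\varepsilon}\Big)^{1/3}\right].\tag{18}
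$$
**At fixed $\varepsilon$, the Rydberg time is $O(\sqrt n/U)$ for $\zeta\le\sqrt n$, and $O(n^{2/3}/U)$ for arbitrary $V_{jl}\ge0$.**

For bounded $\zeta$ we can also balance the two terms of Eq. (17). Take $L=\ln(U/\gamma)\ge1$, $\theta=\min\{\eta_0/\sqrt n,(\gamma/U)^{1/3}\}$ and $\delta\le\theta\Omega_0$. With a constant depending only on the bound on $\zeta$,
$$
\mathcal E\lesssim\ln^4\!\Big(\frac U\gamma\Big)\left[\Big(\frac\gamma U\Big)^{2/3}+\sqrt n\,\frac\gamma U\right].\tag{19}
$$
For $n\le\eta_0^2(U/\gamma)^{2/3}$, neither the pulses nor this bound depend on $n$. In this range the gate can be enlarged at constant operating time, which answers the question left open in Ref. [15]. For comparison, the optimized error of the sequential gate in Ref. [3] is of order $n(\gamma/U)^{2/3}$.

### C. Experimental parameters

We have not evaluated $C$ and $\eta_0$. The numbers in this subsection are leading-order estimates for negligible $V$. They are neither rigorous bounds nor simulations.

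At second order, and relative to $E$, Eq. (6) acquires three relevant corrections:

- $|-,{\rm vac}\rangle$ is shifted by $3w^2/(4U)$.
- $|-,{\rm vac}\rangle$ couples to $u_2$ with strength $(2-\frac94)wg/U$.
- $u_2$ is shifted by $[\frac{27}{40}k-\frac{26}{15}(k-1)+k]\,\Omega_0^2/U$.

The dark state then has energy $(w^2/U)[\frac23+\frac{52}{3k}]$. The common offset $U_j=U(1-26\theta^2/3)$ cancels the $1/k$ term and leaves a phase $4/(3U\tau)$.

We take $U=2\pi\times50$ MHz and $1/\gamma=320~\mu$s from Ref. [15], and choose $\Omega_0=2\pi\times3$ MHz and $L=5$. Then $\tau=0.53~\mu$s, $T=6.4~\mu$s, and the residual phase is $0.008$ rad. The Rydberg time is $\tau$ for $k=0$, and about $(0.038k+0.24/k)\tau$ for $k\ge1$. The finite pulse adds leakage of about $16e^{-2L}\simeq7\times10^{-4}$. The estimated worst-case infidelity is thus about $2.5\times10^{-3}$ for all $n\le25$.

**Table I.** Estimated worst-case Rydberg time in $\mu$s at an interaction of $2\pi\times50$ MHz. For Ref. [6] we use its control-atom term $4\pi n/\Omega_t$, with the largest target Rabi frequency allowed there ($0.42$ times the interaction) and instantaneous control pulses.

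| Scheme | $n=2$ | $n=10$ | $n=25$ |
|---|---|---|---|
| Original URP gate [15] | 3.5 | – | – |
| Dark-state gate [6] | 0.19 | 0.95 | 2.4 |
| Present gate | 0.53 | 0.53 | 0.53 |

## IV. Lower bound for arbitrary protocols

We now ask whether another protocol could improve on $\sqrt n$. Consider any finite set of multilevel atoms, including ancillas that start and end in a fixed state, with
$$
H(t)=\sum_jh_j(t)+\sum_{j<l}J_{jl}(t),\qquad J_{jl}=\nu_j\nu_lJ_{jl}\nu_j\nu_l .\tag{20}
$$
Here $\nu_j$ projects onto all Rydberg levels of atom $j$, which decay at the rate $\gamma$. The local terms $h_j$ and the duration are unrestricted. We assume only that $\sum_l\|J_{jl}(t)\|\le B$ for each control $j$ at all times. This model includes van der Waals and Förster interactions, prescribed atom transport, and circuits of Rydberg gates. It excludes measurements with feedback, and interactions involving nondecaying states as in Ref. [16].

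**Theorem 2.** For $n\ge2$, every protocol of the form (20) has
$$
\mathcal E\ \ge\ \min\Big\{\frac1{50},\ \frac{\gamma\sqrt n}{4B}\Big\},\tag{21}
$$
where $Z$ in Eq. (16) may be any product of phase gates on the controls.

The proof follows an overlap that must change sign, as Ref. [13] does for two atoms. It then averages over the controls, as in the hybrid argument for quantum search [19].

*Proof.* Suppose $\mathcal E\le1/50$. Let $\psi_S(t)$ be the unnormalized no-decay state for the input with control set $S$ and target $|-\rangle$. Its lost norm is at most $\mathcal E$, so
$$
\int\langle\psi_S|\mathcal N|\psi_S\rangle\,dt\le\mathcal E/\gamma .\tag{22}
$$
The overlaps in Eq. (16) form the numerical range of a matrix. This set is convex and lies at distance $\sqrt{1-\mathcal E}$ from zero. After a single global phase is removed, all overlaps therefore have real part at least $\sqrt{1-\mathcal E}$. Every output is then within $\sqrt{2\mathcal E}$ of the ideal one.

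Take two copies of the system, and mark the second by a prime. Let $\Pi_j$ exchange control $j$ between the copies. With $[n]$ the set of all controls, define
$$
\Psi=\psi_{[n]}\otimes\psi_\emptyset,\qquad \Phi_j=\psi_{[n]\setminus\{j\}}\otimes\psi_{\{j\}},\qquad s_j(t)=\langle\Phi_j|\Pi_j|\Psi\rangle .
$$
Initially $s_j=1$. The ideal gate reverses the sign of $\psi_\emptyset$ alone, and the phases in $Z$ cancel. At the end we therefore have $|s_j+1|\le4\sqrt{2\mathcal E}$.

The operators $h_j+h_j'$ and $\mathcal N+\mathcal N'$, and all terms not involving atom $j$, commute with $\Pi_j$. With $J_j=\sum_lJ_{jl}$,
$$
\dot s_j=i\langle\Phi_j|[J_j+J_j',\Pi_j]|\Psi\rangle-\gamma\langle\Phi_j|(\mathcal N+\mathcal N')\Pi_j|\Psi\rangle .\tag{23}
$$
By Eq. (22) and the Cauchy–Schwarz inequality, the second term integrates to at most $2\mathcal E$ in modulus. Since $J_j=\nu_jJ_j\nu_j$, the first term is bounded by $2B\sqrt{x_jy_j}$, where
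$$
x_j=\langle\Phi_j|\nu_j+\nu_j'|\Phi_j\rangle,\qquad y_j=\langle\Psi|\nu_j+\nu_j'|\Psi\rangle .
$$
Equation (22) gives $\int x_j\,dt\le2\mathcal E/\gamma$ for every $j$. Because $\Psi$ does not depend on $j$, it also gives $\sum_j\int y_j\,dt\le2\mathcal E/\gamma$. Some control thus has $\int y_j\,dt\le2\mathcal E/(n\gamma)$. For that control,
$$
2-4\sqrt{2\mathcal E}\le2\mathcal E+\frac{4B\mathcal E}{\gamma\sqrt n}.
$$
For $\mathcal E\le1/50$ this implies $\mathcal E\ge0.29\,\gamma\sqrt n/B$. ∎

The gate of Sec. II has $B=O(U)$ when $\zeta$ is bounded. Equations (19) and (21) then agree up to the logarithmic factor for $n\ge(U/\gamma)^{2/3}$, as long as $\gamma\sqrt n/U$ is small. At any fixed infidelity below $1/50$, Eqs. (17), (18) and (21) determine the largest attainable number of controls as $U/\gamma\to\infty$:
$$
n_{\max}=\Theta\big[(U/\gamma)^2\big].
$$
A protocol with linear decay error reaches only $O(U/\gamma)$.

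## V. Summary

We have extended the one-step URP Toffoli gate to any number of controls and to arbitrary repulsive interactions among them. At fixed accuracy its Rydberg time is always sublinear in $n$. When the total interaction of each control is $O(U)$, it scales as $\sqrt n/U$, and no measurement-free Rydberg protocol with the same interaction bound has a better scaling.

The scheme needs an extra target level and a dressing field comparable to $U$. As in Ref. [15], the control–target interactions must be matched to a fraction of the control Rabi frequency. Optimality refers to the decay error: gates that excite all controls can be shorter. Our comparisons are made at equal $U$, which in a real array decreases once the controls no longer fit at a given distance from the target. Whether $n^{2/3}$ is optimal for unrestricted, unknown $V_{jl}$ remains open.
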